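# Transcendental epsilon multiplicities in the smallest dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an ideal with transcendental epsilon multiplicity in a normal local domain of dimension 3, and a homogeneous one in the polynomial ring in 4 variables. These dimensions are minimal for normal local domains and for normal standard graded domains, respectively.

## 1. Results

The epsilon multiplicity [UV] of an ideal $I$ in a $d$-dimensional Noetherian local ring $(R,\mathfrak m)$ is
$$\varepsilon(I)=\limsup_{n\to\infty}\frac{d!}{n^d}\,\lambda\big((I^n)^{\rm sat}/I^n\big),\qquad (I^n)^{\rm sat}=I^n:\mathfrak m^\infty .$$
It is a limit when $R$ is analytically unramified [Cu]. Graded rings are localized at the irrelevant ideal.

**Previous results.** Cutkosky, Hà, Srinivasan and Theodorescu [CHST] found an irrational value in $\mathbb C[x_0,\dots,x_3]$. Das, Landsittel and Pham [DLP] found a transcendental value in a normal standard graded domain of dimension 5. Their proof integrates a volume function on a fourfold; transcendental volumes on fourfolds go back to [KLM]. They asked whether transcendence occurs in regular rings, for integrally closed ideals, or for homogeneous primes [DLP, Question 7.2]. I know of no earlier transcendental example in dimension below 5 or in a regular ring.

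**Theorem A.** There is a complete normal local $\mathbb C$-domain $R$ of dimension $3$, with residue field $\mathbb C$, and an ideal $I\subset R$ such that $\varepsilon(I)$ is transcendental.

**Theorem B.**

1. There are primes $\mathfrak p_1,\mathfrak p_2\subset\mathbb C[x_0,\dots,x_3]$, defining smooth curves, such that the integrally closed ideal $J=\mathfrak p_1^{(2)}\cap\mathfrak p_2$ satisfies
$$\varepsilon(J)\in\mathbb Q+28\sqrt2+12\log(1+\sqrt2).$$
2. There is a homogeneous prime $\mathfrak p$ in a $4$-dimensional normal standard graded $\mathbb C$-domain with $\varepsilon(\mathfrak p)\in\mathbb Q+\mathbb Q^\times\log3$.

Both values are transcendental by the Hermite–Lindemann theorem, so all three cases of Question 7.2 have a positive answer. Adjoining a variable to both the ring and the ideal preserves $\varepsilon$, which gives examples in every larger dimension. Standard surface theory excludes smaller dimensions.

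**Proposition C.** Epsilon multiplicities are rational in excellent normal local domains of dimension at most $2$ with residue field $\mathbb C$. They are algebraic for homogeneous ideals in normal standard graded $\mathbb C$-domains of dimension at most $3$.

Theorem A therefore requires a non-graded construction. Our ring consists of invariant formal Fourier series, as for cusp singularities [Ts]. The ideal comes from an affine deformation of the group action, an idea suggested by [Me]. We compute $\varepsilon(I)$ using Conway's topograph [Co] and flips of ideal triangulations [Pe]. The result is a sum over Markov triples of dual numbers (compare [Ov]), and we prove it transcendental by a variant of Mahler's method [Ma].

The case of *regular* local rings of dimension 3 is not settled here.

## 2. The three-dimensional ring

Let $\mathcal V=\mathbb Q\cup\{\infty\}$ be the set of primitive vectors of $\mathbb Z^2$ up to sign, and put $[v,w]=|\det(v,w)|$. The Farey triangulation has an edge $vw$ whenever $[v,w]=1$. Its dual graph is a tree, so we can label the edges by numbers $b(e)$ such that every triangle reads $1,-1,0$ counterclockwise.

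Let $\Gamma\subset PSL_2(\mathbb Z)$ be the subgroup preserving the labels. One label determines all the others. Hence $\Gamma$ acts simply transitively on triangles, and contains an involution reversing any given edge. In particular it is transitive on $\mathcal V$. The stabilizer $\Gamma_\infty$ is generated by translation by $3$.

For $n\in\mathbb R$, let $\mathcal H_n$ be the set of functions $h:\mathcal V\to\mathbb R$ satisfying
$$h(w)+h(w')=2h(v)+2h(v')+n\,b(vv')\tag{1}$$
for all adjacent triangles $vv'w$ and $vv'w'$. Such a function is freely determined by its values on one triangle, and $\mathcal H_0$ is the space of binary quadratic forms. The union $\mathcal H$ of the $\mathcal H_n$ is a $4$-dimensional vector space. Its integer-valued elements form a lattice $\mathcal H_{\mathbb Z}$.

Put $s_\Delta(h)=\sum_{v\in\Delta}h(v)$. Write $b_k=b(\infty k)$, and write $s_k$ for the sum over $\{\infty,k,k+1\}$. If $h(\infty)=t$, then (1) gives, for some $\alpha,\delta$,
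$$h(k)=tk^2+\alpha k+\delta-nb_k/3,\qquad s_{k+3}-s_k=12t(k+2)+6\alpha .\tag{2}$$

**Lemma 1.** Let $h\in\mathcal H_n$.

(a) Suppose $h\ge|n|/2$ at both ends of an edge $e$, and $s$ does not decrease on crossing $e$ in a given direction. Then beyond $e$ we have $h\geq|n|/2$, and $s$ is nondecreasing along paths leading away from $e$.

(b) Suppose $n\ge0$, $h(\infty)=t\ge0$, and $s_k\ge m\ge\max(3t,6n)$ for all $k$. Then $s_\Delta\ge m$ for all $\Delta$, and $h\ge n/2$ on $\mathcal V\setminus\{\infty\}$.

*Proof.* (a) Let $p,p'$ be the end values and $d\ge0$ the increment of $s$. The new vertex has value $p+p'+(nb(e)+d)/2\ge|n|/2$. The increment across the next edge $e'$, say the one containing the vertex of value $p$, is $d+4p+n(b(e)+b(e'))\ge d$. Now use induction.

(b) We have $4h(k)=s_{k-1}+s_k-4t-nb_k\ge 2m/3-n\ge3n$. The increment across the edge $\{k,k+1\}$, away from $\infty$, is at least $2s_k-4t-n\ge0$. Apply (a). ∎

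Fix a triangle $\Delta_0$ and define
$$\Sigma=\{h\in\mathcal H:\ n\ge0,\ h\ge0,\ 6n\le s_{\Delta_0}\le s_\Delta\text{ for all }\Delta\}.$$

This cone is rational polyhedral. Indeed, impose only the inequalities involving $n$, the vertices of $\Delta_0$, and the triangles within distance $3$ of $\Delta_0$. Move a vertex of $\Delta_0$ of least value to $\infty$. By (2), $s_{k+3}-s_k$ is nondecreasing in $k$, so all $s_k\ge s_{\Delta_0}$. Lemma 1(b) gives the remaining inequalities.

The quadratic form equal to $1$ on $\Delta_0$ has $s_\Delta>s_{\Delta_0}$ for every $\Delta\ne\Delta_0$. Thus $\Sigma\cap\mathcal H_0$ has dimension $3$, and each such $s_\Delta-s_{\Delta_0}$ is nonconstant on $\mathcal H_1$.

For $n\in\mathbb Z$, let $M_n$ be the space of $\Gamma$-invariant formal sums $\sum c_hq^h$, with $c_h\in\mathbb C$, over the nonnegative $h\in\mathcal H_n\cap\mathcal H_{\mathbb Z}$. For a triangle $\Delta=v_1v_2v_3$, the map $q^h\mapsto\prod q_i^{h(v_i)}$ embeds $M_n$ in $B_\Delta=\mathbb C[[q_1,q_2,q_3]]$. We have $M_mM_n\subset M_{m+n}$. Set
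$$R=M_0,\qquad F_n=\{f\in M_n:\ f\text{ has order}\ge6n\text{ in }B_{\Delta_0}\}\quad(n\ge0).$$

Finally, define the compact convex set
$$Z=\{h\in\mathcal H_1:\ h\ge0,\ s_{\Delta_0}\le6,\ s_{\Delta_0}\le s_\Delta\text{ for all }\Delta\}.$$
Volume on $\mathcal H_1$ is normalized by the lattice.

**Proposition 2.** $R$ is a complete normal Noetherian local domain of dimension $3$ with residue field $\mathbb C$. For some integer $N\ge1$, it has an ideal $I$ with $\varepsilon(I)=6N^3\operatorname{vol}Z$.

*Proof.* **Finite generation.** By invariance, the lowest-degree form in $B_{\Delta_0}$ of an element of $F_n$ has all its exponents in $\Sigma$. These forms span a bigraded subalgebra $A\subset\mathbb C[\Sigma\cap\mathcal H_{\mathbb Z}]$.

For $h\in\Sigma\cap\mathcal H_{\mathbb Z}$ and $k\geq1$, the orbit sum of $q^{kh}$ has as its lowest form the finite power sum $\sum_{h'\in\Gamma h\cap\Sigma}q^{kh'}$. By Newton's identities, $q^h$ is integral over $A$. By the Artin–Tate lemma, $A$ is finitely generated. Likewise its part $A_0$ with $n=0$ is finitely generated, of dimension $3$.

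The ring $R$ is complete for the order filtration, with associated graded ring $A_0$. So it is a complete Noetherian local domain of dimension $3$ with residue field $\mathbb C$. By successive approximation, lifts of generators of $A$ generate $\bigoplus F_n$ as an $R$-algebra. Choose $N$ such that $F_{Nn}=F_N^{\,n}$ for all $n$.

**Divisibility.** Let $e=v_1v_2$ be a side of $\Delta$. For nonnegative $h$, equation (1) bounds $h(v_3)$ in terms of $h(v_1)$ and $h(v_2)$. So $M_n$ also embeds in $B_e=\mathbb C[q_3^{\pm1}][[q_1,q_2]]$. Using the other triangle at $e$ gives the same space of formal sums. Both $B_\Delta$ and $B_e$ are UFDs inside the domain $\mathbb C((q_3))[[q_1,q_2]]$.

Suppose $0\ne g\in M_n$ divides $f\in M_m$ in every $B_\Delta$ and every $B_e$. The quotients for incident $\Delta$ and $e$ coincide. Hence they are all one formal sum, which is invariant and has nonnegative exponents. Thus $f\in gM_{m-n}$. Since UFDs are normal, it follows that $R$ is normal.

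For $k=1,2$, put $\vartheta_k=\sum_{v}q^{k[v,\cdot]^2}\in\mathfrak m$. Its lowest form is $\sum_{i<j}(q_iq_j)^k$ in $B_\Delta$, and $q_3^k(q_1^k+q_2^k)$ in $B_e$. So $\vartheta_1$ and $\vartheta_2$ are coprime in all these rings. Consequently $gM_n$ is a saturated ideal of $R$ whenever $0\neq g\in M_{-n}$.

**The ideal.** The element of $\mathcal H_{-1}$ equal to $1$ on $\Delta_0$ is nonnegative by Lemma 1(a). Let $g\in M_{-1}$ be its orbit sum, and set $I=g^NF_N$. Since $M_n/F_n$ is finite-dimensional,
$$(I^n)^{\rm sat}/I^n\cong M_{Nn}/F_{Nn}.$$
The dimension of $M_n/F_n$ is the number of orbits of nonnegative lattice points of $\mathcal H_n$ with $\min_\Delta s_\Delta<6n$. Each such orbit meets $nZ$, and distinct interior lattice points of $nZ$ give distinct such orbits. The dimension is therefore $n^3\operatorname{vol}Z+o(n^3)$. ∎

## 3. The volume as a sum over Markov triples

A *dual number* is a real number $x$ together with a formal derivative $\dot x$, manipulated by the rules of differentiation. Inequalities refer to the values. Write $u_x=\dot x/x$ and
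$$W(x,y)=8(u_x-u_y)^3\frac{x^2y^2}{(x^2+y^2)^2}.$$
We use the Markov equation in the form
$$x^2+y^2+z^2=xyz.\tag{3}$$
Let $m(x,y)$ denote its larger root $z$.

**Proposition 3.** There is a sequence $(x_k,y_k)_{k\ge0}$ of pairs of dual integers, with values at least $3$, having the following properties.

- **(P1)** With $m_k=m(x_k,y_k)$, the next pair is $(x_k,m_k)$ or $(m_k,y_k)$. Both moves occur infinitely often.
- **(P2)** Every entry $x$ satisfies $\dot x\ne0$ and $|u_x|\le12$.
- **(P3)** The series $S=\sum_kW(x_k,y_k)$ converges, and $\operatorname{vol}Z\in\mathbb Q-S/96$.

*Proof.* **Step 1: slicing.** An interior point of the convex set $\{h\in\mathcal H_1:h\ge0\}$ dominates a positive definite form. So for almost every $h$ in this set, both $v\mapsto h(v)$ and $\Delta\mapsto s_\Delta(h)$ have unique minima. Up to null sets, $Z$ is thus a fundamental domain for $\Gamma$ on $\{h\ge0,\ \inf s_\Delta\le6\}$.

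By Lemma 1(a), $Z\cap\{h\ge1/2\}$ is a rational polytope. For the rest of $Z$, move the minimum $t\in(0,1/2)$ of $h$ to $\infty$. In the coordinates (2), the measure is $dt\,d\alpha\,d\delta$. A generator of $\Gamma_\infty$ sends $\alpha$ to $\alpha+6t$ and preserves $\delta-\alpha^2/(4t)$.

For fixed $t$, the condition $h\ge t$ reads $\delta\ge\delta_t(\alpha)$ for some function $\delta_t$. By Lemma 1(b), the subset where also $\inf s_\Delta\ge6$ is defined by the inequalities $s_k\ge6$ alone. By (2), a fixed finite set of these suffices when $0\le\alpha\le6t$. Therefore
$$\operatorname{vol}Z\in\mathbb Q-\int_0^{1/2}P(t)\,dt,\qquad P(t)=\int_0^{6t}\delta_t(\alpha)\,d\alpha.\tag{4}$$

**Step 2: flips.** Consider triangulations $\mathcal T$ obtained from the Farey triangulation by repeatedly flipping all the edges in one $\Gamma$-orbit. The group still acts simply transitively on triangles and reverses each edge. So there are three edge orbits, one for each side of a triangle.

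Give the edge $vw$ the length $3[v,w]$. We name the orbits by their lengths $x,y,z$, in counterclockwise order. A $z$-edge is the diagonal $v_1v_3$ of a quadrilateral $v_1v_2v_3v_4$ with successive sides $x,y,x,y$. By the Plücker relation, the other diagonal satisfies $zz'=x^2+y^2$. Starting from $(3,3,3)$, it follows that (3) always holds and that $z'=xy-z$. After the flip, the counterclockwise order is $x,z',y$.

Give the Farey edges labelled $1,-1,0$ the derivatives $1,1,-2$, and propagate these by $z'=xy-z$. Then (3) holds in dual integers. All lengths are divisible by $3$, so $\dot z'\equiv-\dot z\pmod3$. Hence no derivative vanishes.

For a triangle $\sigma$ of $\mathcal T$, let $h_\sigma\in\mathcal H_1$ be the function equal to $t$ on its vertices. If the edge $e=vw$ separates $\sigma$ from $\sigma'$, define $\beta_e(t)$ by
$$h_\sigma-h_{\sigma'}=\beta_e(t)\,Q_e,\qquad Q_e=\pm\det(v,\cdot)\det(w,\cdot)/[v,w],$$
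where $Q_e$ is positive on the side of $\sigma'$. This number depends only on the orbit of $e$.

In the quadrilateral, $h_{123}-h_{124}$ is a multiple of $Q_{v_1v_2}$, taken positive at $v_4$. Evaluation at $v_4$ shows that the multiple is $\beta_zx^2/(zz')$. Both sides of an $x$-edge contribute this amount, and likewise for $y$. Evaluation at $v_3$ gives $\beta_{z'}$. Thus a flip acts by
$$\beta_{z'}=-\beta_z,\qquad\beta_x'=\beta_x+\frac{2x^2\beta_z}{x^2+y^2},\qquad\beta_y'=\beta_y+\frac{2y^2\beta_z}{x^2+y^2}.\tag{5}$$

It follows that, cyclically in $x,y,z$,
$$\beta_z(t)=u_x-u_y+tE_z,\qquad E_z=\frac{6(z'-z)}{xy}=6-\frac{12z}{xy}.\tag{6}$$
Indeed, both sides equal $b(e)+2t$ on the Farey triangulation. The right side obeys (5), by the formula for $E$ and the identity $u_z+u_{z'}=2(x^2u_x+y^2u_y)/(x^2+y^2)$.

From (3) and its derivative, with sums over the three orbits, we get
$$|E_e|<6,\qquad\sum E_e=6,\qquad\sum E_eu_e=0,\qquad\sum\beta_e(t)=6t.\tag{7}$$

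**Step 3: the effect of a flip on $P$.** For $t>0$, join the points $h_\sigma$, for successive triangles $\sigma\ni\infty$, by a broken line in the $(\alpha,\delta)$-plane. Traverse the edges $\infty v$ in order of decreasing $v\in\mathbb Q$. The segment belonging to $v$ lies on the line $h(v)=t$, has slope $-v$, and has signed horizontal length $\beta_{\infty v}(t)$. Put
$$P_{\mathcal T}(t)=18t^2+\int\Big(\delta-\frac{\alpha^2}{4t}\Big)d\alpha,$$
integrating over one $\Gamma_\infty$-period of the broken line. This is a polynomial in $t$ over $\mathbb Q$, because the vertices are rational affine functions of $t$ and $\alpha$ advances by $6t$.

Call $\mathcal T$ *convex at $t$* if all $\beta_e(t)\ge0$. In that case $h_\sigma(v)\ge t$ for every $v$: sum the jumps along the path from $\sigma$ to a triangle containing $v$. The broken line is then the graph of $\delta_t$, so $P(t)=P_{\mathcal T}(t)$.

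A flip removes one segment per period and inserts one. For the removed segment take $v_1=\infty$. Its slope differs from the neighbouring slopes by $3y/(xz)$ and $3x/(yz)$, whose sum is $3z'/(xy)$. Removing it lowers the integral by the triangle area $3\beta_z^2xy/(2z^2z')$, for either sign of $\beta_z$. Similarly, the insertion raises it by $3\beta_z^2xy/(2zz'^2)$. Hence
$$P_{\mathcal T'}(t)-P_{\mathcal T}(t)=-\frac14E_z\,\beta_z(t)^2\frac{x^2y^2}{(x^2+y^2)^2}.\tag{8}$$

**Step 4: decreasing $t$.** The Farey triangulation $\mathcal T_0$ is convex at $1/2$. Given $\mathcal T_k$, let $t_k$ be the least $t$ at which it is convex. Then $t_k>0$, since by (6) and (7) convexity at some $t\le 0$ would force all $u_e=0$.

Choose an orbit $z_k$ with $\beta_{z_k}(t_k)=0$ and $E_{z_k}>0$, and let $(x_k,y_k,z_k)$ be in counterclockwise order. Flip $z_k$ to obtain $\mathcal T_{k+1}$, which is convex at $t_k$ by (5). The new length is $m_k$, since $E_{z_k}>0$. The new edge has $E<0$, so it is not flipped next. This gives the moves in (P1).

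Convexity at $t_k\le1/2$, with (6) and (7), bounds the differences of the three $u_e$ by $6$. Then $\sum E_eu_e=0$ gives $|u_e|\le12$. This proves (P2).

Suppose an entry $x=\mu+\mu^{-1}$, with $\mu>1$, were kept forever. The other entry would run through a sequence $A\mu^j+B\mu^{-j}$ tending to infinity. Its logarithmic derivative is $j\dot x/\sqrt{x^2-4}+O(1)$, contradicting (P2). This proves (P1).

Let $t_\infty=\lim t_k$. We have $-6(t_k-t_\infty)\le\beta_{z_k}(t_\infty)\le0$. By (5), the $k$-th flip does not increase $\beta(t_\infty)$ on the retained edges, and the new edge has $\beta(t_\infty)\le6(t_k-t_\infty)$. Every edge is eventually replaced, so (7) gives $6t_\infty\le18(t_k-t_\infty)$ for all $k$. Thus $t_\infty=0$.

It follows that $P(t)-P_{\mathcal T_0}(t)$ is the sum of the terms (8) over those $k$ with $t_k>t$. These terms all have the same sign. The $k$-th has integral $W(x_k,y_k)/96$ over $[0,t_k]$. Now (4) and monotone convergence give (P3). ∎

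## 4. Transcendence of the sum

To prove Theorem A, it remains to show that $S$ is transcendental. We use only convergence, (P1) and (P2). These are preserved by exchanging $x$ and $y$, which replaces $S$ by $-S$.

Write $\operatorname{ht}$ for the absolute logarithmic Weil height. Liouville's inequality says that $\log|a|\ge-\deg(a)\operatorname{ht}(a)$ for algebraic $a\neq0$.

### 4.1 Quadratic approximations

The additive dilogarithm [BE] of a dual number is $\mathcal L(f)=\dot f^{\,3}/(f^2(1-f)^2)$. It satisfies $\mathcal L(1-f)=\mathcal L(1/f)=-\mathcal L(f)$ and the five-term identity
$$\mathcal L(a)-\mathcal L(b)+\mathcal L\Big(\frac ba\Big)-\mathcal L\Big(\frac{1-a^{-1}}{1-b^{-1}}\Big)+\mathcal L\Big(\frac{1-a}{1-b}\Big)=0 .$$
Note that $W(x,y)=\mathcal L(-y^2/x^2)$. For $x=\mu+\mu^{-1}$ with $\mu>1$, put
$$D_x(f)=\mathcal L(f/\mu)+\mathcal L(f\mu),$$
$$K(x)=\mathcal L(\mu^2)-\mathcal L(-\mu^2)=\frac{8\dot x^3}{(x^2-4)^{3/2}}\Big(\frac1{x^2-4}+\frac1{x^2}\Big).$$
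By the symmetry $\mu\leftrightarrow\mu^{-1}$, $D_x(f)$ is a rational function of $x,\dot x,f,\dot f$ over $\mathbb Q$. Also $D_x(1/f)=-D_x(f)$.

Let $z,z'$ be the two roots of (3), and take $a=y/(\mu z)$ and $b=z'/(\mu y)$. The last three arguments of the five-term identity become $1+x^2/y^2$, $\mu^2b$ and $\mu^2a$. Therefore
$$W(x,y)=D_x(z/y)+D_x(z'/y).\tag{9}$$

Set
$$\Psi_k=\sum_{j\le k}W(x_j,y_j)-D_{x_k}(m_k/y_k)+K(x_k).$$
By (9), a move that keeps $x$ leaves $\Psi_k$ unchanged. A move $(x,y)\to(x',y)$ changes it by $D_{x'}(x/y)+D_x(x'/y)+K(x')-K(x)$. By (9) and the antisymmetry of $W$, this change equals
$$\Phi(x,x')=D_x(m/x')+D_{x'}(m/x)+K(x')-K(x),\qquad m=m(x,x').$$

**Lemma 4.** $\Phi$ is a convergent power series in $p=x^{-2}$ and $p'=x'^{-2}$, whose coefficients are rational cubic forms in $u_x,u_{x'}$. It has the form
$$\Phi=p'\big(32u_{x'}^3+\text{terms of positive degree in }p,p'\big).$$

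*Proof.* Let $\kappa(s)=(1+\sqrt{1-4s})/2$. Then $\mu=x\kappa(p)$ and $m=xx'\kappa(p+p')$. We have
$$D_x(m/x')=\mathcal L(\nu)-\mathcal L(\mu^{-2}/\nu),\qquad \nu=\kappa(p+p')/\kappa(p).$$
Here $1-\nu$ is $p'$ times a unit, and $\mu^{-2}$ is $p$ times a unit. Since $\dot p=-2u_xp$, and likewise for $p'$, both terms are series of the stated kind without constant term. The same holds for the other summands of $\Phi$.

Modulo $p'$, we find $D_x(m/x')\equiv\mathcal L(\mu^2)$ and $D_{x'}(m/x)\equiv\mathcal L(\kappa(p))=-\mathcal L(-\mu^2)$. Their sum is $K(x)$. By symmetry, their sum is $K(x)+K(x')$ modulo $pp'$. So $\Phi\equiv2K(x')$ modulo $pp'$, which gives the claim. ∎

These expansions and (P2) also show that $\Psi_k\to S$.

Let $\xi_0<\xi_1<\cdots$ be the distinct entries $x_k$. Put $p_i=\xi_i^{-2}$ and $u_i=u_{\xi_i}$. Let $\psi_i$ be the common value of the $\Psi_k$ with $x_k=\xi_i$. Since $\xi_{i+1}\ge\frac32\xi_i$,
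$$S-\psi_i=\sum_{j\ge i}\Phi(\xi_j,\xi_{j+1})=O(p_{i+1}).\tag{10}$$
Moreover $\psi_i\in\mathbb Q+K(\xi_i)$, and $K(\xi_i)$ is a nonzero rational multiple of the irrational number $\sqrt{\xi_i^2-4}$.

A *run* is a maximal block of equal moves. By (9) and antisymmetry, the sum of $W$ over a block of equal moves telescopes to a fixed rational function of the data at its two ends. We also have
$$\log(m_k/2)\ge\log(x_k/2)+\log(y_k/2).\tag{11}$$
So the logarithms of the largest entries at the ends of successive runs grow at least according to the Fibonacci recursion. Their sum is therefore bounded by a constant times the last one. Adding heights and using (P2), we obtain
$$\operatorname{ht}(\psi_i)=O(\log\xi_i).\tag{12}$$

**From now on, suppose that $S$ is algebraic.**

First suppose the runs have unbounded length. By symmetry, we may assume this for the runs that keep $x$. By (11), $\log\xi_{i+1}/\log\xi_i$ is unbounded. Then (10), (12) and Liouville's inequality force $S=\psi_i$ for infinitely many $i$. Thus $S$ is a quadratic irrational that differs from its conjugate by $2K(\xi_i)$ for these $i$. This is impossible, since $K(\xi_i)\to0$.

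Hence the runs have bounded length.

### 4.2 A lemma of Mahler type

For a series in $X,Y$, the subscript $\le d$ denotes truncation at total degree $d$.

**Lemma 5.** Let $\mathbb K$ be a real number field and let $C\ge1$. Let $T\in\mathbb K[r][[X,Y]]$ be transcendental over $\mathbb K[r,X,Y]$, with all coefficients of degree at most $3$ in $r$. Then there are an integer $d$ and a finite set $\mathcal E$ such that no sequence of quadruples $(X_i,Y_i,r_i,T_i)$ of real algebraic numbers satisfies all of the following.

1. $X_i,Y_i\to0^+$, and $\log Y_i/\log X_i$ tends to an irrational number in $[1/C,C]$.
2. The four numbers have degree at most $C$ and height at most $C\log(1/X_i)$.
3. $r_i$ tends to a real number outside $\mathcal E$.
4. $T_i=T_{\le d}(X_i,Y_i,r_i)+O(\max(X_i,Y_i)^{d+1})$.

*Proof.* Let $n$ be large. Choose a nonzero $G\in\mathbb K[X,Y,r,t]$, of degree at most $n$ in each variable, such that $G(X,Y,r,T)$ has order $d_0\ge n^{3/2}/2$ in $X,Y$. This is possible because it imposes $(\frac12+o(1))n^4$ linear conditions on $(n+1)^4$ coefficients. The order $d_0$ is finite because $T$ is transcendental.

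Put $d=\lceil C^2d_0\rceil$. Let $\mathcal E$ consist of the roots of the nonzero coefficients of $G(X,Y,r,T)_{\le d}$.

Suppose a sequence as above exists, and let $\omega$ be the limit in condition 1. Give $X,Y$ the weights $1,\omega$. As $\omega$ is irrational, $G(X,Y,r,T)$ has a unique term of least weight. That weight lies in $[d_0/C,Cd_0]$, whereas terms of degree greater than $d$ have weight greater than $Cd_0$. By conditions 3 and 4, this term dominates, and
$$0<|G(X_i,Y_i,r_i,T_i)|\le X_i^{d_0/C-o(1)}.$$
For large $i$, Liouville's inequality gives the lower bound $X_i^{C'n}$, where $C'$ depends only on $C$ and $\mathbb K$. This is a contradiction if $n$ was chosen large enough. ∎

### 4.3 Bounded runs

Let $c_i\ge2$ be one more than the number of $k$ with $x_k=\xi_i$. Since runs are bounded, the $c_i$ are bounded, and values $c_i\ge3$ occur with bounded gaps.

**A recursion.** For $i\geq1$, write $\xi_i=\mu+\mu^{-1}$. The entry $\xi_{i-1}$, the successive partners $y_k$ of $\xi_i$, and $\xi_{i+1}$ are the terms $j=0,\dots,c_i$ of a sequence $A\mu^j+B\mu^{-j}$. Equation (3) gives $AB=1/(1-4p_i)$. Also $A<B$, because the term $j=1$ is the smaller root of (3) for the pair $(\xi_{i-1},\xi_i)$. Hence $B=\xi_{i-1}\kappa(p_{i-1}/(1-4p_i))$. For large $i$, it follows that
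$$p_{i+1}=\pi_i\,U_{c_i}(p_{i-1},p_i,\pi_i),\qquad\pi_i=p_i^{c_i}/p_{i-1},\tag{13}$$
where $U_c$ is a fixed convergent power series over $\mathbb Q$ with constant term $1$. Logarithmic differentiation gives
$$e_i:=u_{i+1}-c_iu_i+u_{i-1}=O(p_{i-1}).$$

**The points.** Put
$$X_i=p_i,\qquad Y_i=p_{i+1}/p_i,\qquad r_i=u_{i+1}/u_i,\qquad T_i=(S-\psi_i)/u_i^3 .$$
Bounded runs give $\log x_k\asymp\log y_k$. Together with (12), this yields one constant $C$ such that, for all large $i$, condition 2 of Lemma 5 holds and $\log Y_i/\log X_i\in[1/C,C]$.

Every limit point of this ratio is irrational. To see this, pass to a subsequence on which $c_{i+j}$ and $\log p_{i+j}/\log p_i$ converge for every $j\in\mathbb Z$, and call the latter limits $\lambda_j$. By (13), they all lie in $\mathbb Z+\mathbb Z\lambda_1$. They are positive and tend to $0$ as $j\to-\infty$. So $\lambda_1$ is irrational, and the ratio tends to $\lambda_1-1$.

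Let $\mathbf a=(a_1,a_2,\dots)$ be a word of integers $a_j\ge2$, infinitely many of which are at least $3$. Put
$$\theta(\mathbf a)=1/(a_1-1/(a_2-\cdots)).$$
This continued fraction is a continuous injective function of $\mathbf a$. The sequence $\theta_0=1$, $\theta_1=\theta(\mathbf a)$, $\theta_{j+1}=a_j\theta_j-\theta_{j-1}$ is positive and decreases to $0$.

Apply this to the tail $\mathbf c^{(i)}=(c_{i+1},c_{i+2},\dots)$. Since the $u_j$ are bounded, summation by parts gives
$$\theta(\mathbf c^{(i)})-r_i=u_i^{-1}\sum_{j\ge1}\theta_je_{i+j}.\tag{14}$$
As $\dot\xi_i$ is a nonzero integer, $|u_i|\ge p_i^{1/2}$. So the right side of (14) tends to $0$.

**The series.** Given $\mathbf a$, set $\gamma_0=(1,0)$, $\gamma_1=(1,1)$ and $\gamma_{j+1}=a_j\gamma_j-\gamma_{j-1}$. These vectors lie in $\mathbb N^2$ and have strictly increasing total degree. Let $\Lambda$ be the monoid they generate.

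Define formal series by $\hat p_0=X$, $\hat p_1=XY$ and the recursion (13) for the word $\mathbf a$. Put
$$\hat u_j=\big(X\partial_X+(r-1)Y\partial_Y\big)\log\hat p_j.$$
By induction, $\hat p_j$ is the monomial with exponent $\gamma_j$ times a series supported in $\Lambda$ with constant term $1$. The series $\hat u_j$ is supported in $\Lambda$ and is affine in $r$. At $r=\theta(\mathbf a)$, its constant term is $\theta_j$. Substituting into the series of Lemma 4, define
$$T_{\mathbf a}=\sum_{j\ge0}\Phi(\hat p_j,\hat p_{j+1};\hat u_j,\hat u_{j+1})\in\mathbb Q[r][[X,Y]].$$
Each truncation of $T_{\mathbf a}$ depends on only finitely many letters of $\mathbf a$.

The formal version of (14) is
$$\theta(\mathbf a)-r=\sum_{j\ge1}\theta_j(\hat u_{j+1}-a_j\hat u_j+\hat u_{j-1}).$$
The right side converges formally, is affine in $r$, and has no constant term. So this equation has a unique solution $r=\rho_{\mathbf a}(X,Y)$. The solution is supported in $\Lambda$, has constant term $\theta(\mathbf a)$, and has coefficients in $\mathbb Q(\theta(\mathbf a))$. Put $\widetilde T_{\mathbf a}=T_{\mathbf a}(X,Y,\rho_{\mathbf a})$.

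**Lemma 6.** Both $T_{\mathbf a}$ and $\widetilde T_{\mathbf a}$ are transcendental over $\mathbb C[r,X,Y]$.

*Proof.* Let $T$ be either series, and take $j$ with $a_j\ge3$. Let $\ell$ be the linear form with $\ell(\gamma_j)=2$ and $\ell(\gamma_{j\pm1})=a_j$. The recursion gives $\ell(\gamma_i)\ge3$ for all $i\ne j$. By Lemma 4, $T$ has a unique $\ell$-lowest term, with exponent $\gamma_j$. Its coefficient is nonzero, because it equals $32\theta_j^3$ at $r=\theta(\mathbf a)$.

In a nontrivial relation $\sum_kG_kT^k=0$, the $\ell$-lowest terms must cancel. So for some $k\neq k'$, the vector $(k-k')\gamma_j$ is the difference of an exponent of $G_{k'}$ and an exponent of $G_k$. This allows only finitely many $\gamma_j$, but infinitely many $j$ have $a_j\ge3$. ∎

Call $\mathbf a$ a *limit word* if $\mathbf c^{(i)}\to\mathbf a$ letterwise along some sequence $i\to\infty$. Along that sequence, $r_i\to\theta(\mathbf a)$ by (14). For fixed $j$ and large $i$, the convergent series $\hat p_j$ and $\hat u_j$ evaluate at $(X_i,Y_i,r_i)$ to $p_{i+j}$ and $u_{i+j}/u_i$.

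Cutting (10) off after $j$ terms changes $T_i$ by $O(p_{i+j}p_i^{-3/2})$. For $j$ large, this is smaller than any prescribed power of $\max(X_i,Y_i)$. So condition 4 of Lemma 5 holds for $T_{\mathbf a}$ and every $d$. After passing to a subsequence, condition 1 holds as well. There are now two cases.

*The sequence $(c_i)$ is eventually periodic.* Choose $\mathbf a$ with $\mathbf c^{(i)}=\mathbf a$ for infinitely many $i$. Then $\theta(\mathbf a)$ is algebraic. Cutting off (14) in the same way shows that, along these $i$, the numbers $r_i$ have the asymptotic expansion $\rho_{\mathbf a}(X_i,Y_i)$ to every order. So condition 4 holds for $\widetilde T_{\mathbf a}$. This series does not involve $r$, so we may replace $r_i$ by a fixed rational number outside $\mathcal E$. This contradicts Lemmas 5 and 6.

*The sequence $(c_i)$ is not eventually periodic.* Then there are infinitely many limit words. Otherwise, for some length, every block of that length occurring infinitely often would eventually determine its next letter, forcing periodicity.

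By compactness, some limit word $\mathbf a$ is not isolated among limit words. Apply Lemma 5 to $T_{\mathbf a}$, obtaining $d$ and $\mathcal E$. Choose a limit word $\mathbf a'$ with $(T_{\mathbf a'})_{\le d}=(T_{\mathbf a})_{\le d}$ and $\theta(\mathbf a')\notin\mathcal E$. A suitable sequence of tails converging to $\mathbf a'$ satisfies all four conditions, a contradiction.

Thus $S$ is transcendental. By Propositions 2 and 3, $\varepsilon(I)\in\mathbb Q-N^3S/16$. This proves Theorem A. ∎

## 5. Proof of Theorem B

Let $B$ be a normal standard graded $\mathbb C$-domain of dimension $d\ge2$. Let $J$ be a homogeneous ideal, with sheaf $\mathcal J$ on $\operatorname{Proj}B$. Swanson's theorem [Sw] gives an integer $c$ such that $J^n$ and its saturation agree in all degrees at least $cn$.

Enlarge $c$ beyond the degrees of the generators of $J$. Then $(J^n)_{\le cn}=(J_{\le c})^n$, so the dimension of this space is the Hilbert function of a standard graded algebra. Hence
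$$\varepsilon(J)\equiv\lim_{n\to\infty}\frac{d!}{n^d}\sum_{m=0}^{cn}h^0(\mathcal J^n(m))\pmod{\mathbb Z}.\tag{15}$$

As in [CHST], take a K3 surface $V$ whose Picard lattice has an orthogonal basis $H,e_1,e_2$ with squares $4,-4,-4$. It exists because every even lattice of signature $(1,2)$ is the Picard lattice of a projective K3 surface [Mo].

There are no $(-2)$-classes. So, after choosing the sign of $H$, the nef and pseudoeffective cones both equal
$$\Big\{aH+a_1e_1+a_2e_2:\ a\ge\sqrt{a_1^2+a_2^2}\Big\}.$$
All intersection numbers are divisible by $4$, so every ample class is very ample by Saint-Donat's criterion [SD]. In particular, $H$ embeds $V$ as a quartic $\{f=0\}\subset\mathbb P^3$. For nef $D$ we have $h^0(D)=D^2/2+O(1+\|D\|)$, and for other $D$ we have $h^0(D)=0$.

**Part 1.** Choose smooth irreducible curves $C_1\in|6H+e_1|$ and $C_2\in|2H-e_1+e_2|$ meeting transversally. Let $\mathfrak p_1,\mathfrak p_2$ be their ideals. The ideal $J=\mathfrak p_1^{(2)}\cap\mathfrak p_2$ is an intersection of valuation ideals, so it is integrally closed.

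At a common point of the curves, choose local coordinates $f,u,v$ with $C_1=\{f=u=0\}$ and $C_2=\{f=v=0\}$. Then $\mathcal J=(f,u)(f,uv)$, and hence $\mathcal J^n=\mathcal I_{C_1}^{2n}\cap\mathcal I_{C_2}^n$.

Put $\mathcal G_k=(\mathcal J^n:f^k)(m-4k)$, and write $a_+=\max(a,0)$. Then $\mathcal G_{2n}=\mathcal O_{\mathbb P^3}(m-8n)$. For $0\le k<2n$ there are exact sequences
$$0\to\mathcal G_{k+1}\to\mathcal G_k\to\mathcal O_V(D_k)\to0,\qquad D_k=(m-4k)H-(2n-k)C_1-(n-k)_+C_2 .$$
Each difference $D_{k+1}-D_k$ is ample. So if $h^0(D_k)\ne0$, all later $D_j$ are ample, and Kodaira vanishing gives $H^1(\mathcal G_{k+1})=0$. Therefore
$$h^0(\mathcal J^n(m))=h^0(\mathcal O_{\mathbb P^3}(m-8n))+\sum_{k<2n}h^0(D_k).$$

With $t=m/n$ and $s=k/n$, write $D_k/n=(t-a(s))H-e(s)$, where $e(s)\perp H$ and $e(s)^2=-4\rho(s)^2$. The function $a$ is rational piecewise linear. We have $\rho(s)=\sqrt{1+(1-s)^2}$ on $[0,1]$, and $\rho(s)=2-s$ on $[1,2]$. For large $c$,
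$$\int_{a+\rho}^c2\big((t-a)^2-\rho^2\big)dt=\tfrac23(c-a)^3-2\rho^2(c-a)+\tfrac43\rho^3 .$$
The first two terms have rational integrals over $s\in[0,2]$. So (15) gives, modulo $\mathbb Q$,
$$\varepsilon(J)\equiv32\int_0^1(1+s^2)^{3/2}ds=28\sqrt2+12\log(1+\sqrt2).$$

**Part 2.** Let $L$ be the tautological bundle on
$$\pi:\mathbb P\big(\mathcal O_V(2H)\oplus\mathcal O_V(2H+e_2)\big)\to V.$$
It is ample. Choose $l$ so that the section ring $B$ of $lL$ is standard graded. This ring is a normal domain of dimension $4$. For large $k$, choose a smooth irreducible divisor in $|klL-\pi^*e_1|$. Let $\mathfrak p$ be its homogeneous prime and $\mathcal J$ its ideal sheaf. With $a=(m-kn)l$,
$$h^0(\mathcal J^n(m))=\sum_{0\le j\le a}h^0(V,\,2aH+ne_1+je_2).$$
So (15) gives, modulo $\mathbb Q$,
$$\varepsilon(\mathfrak p)\equiv\frac{48}l\iint_{0\le s\le t\le(c-k)l}(4t^2-1-s^2)_+\,ds\,dt\equiv\frac{48}l\iint_{0\le s\le t}(1+s^2-4t^2)_+\,ds\,dt .$$
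Integrating first in $t$ and discarding rational terms leaves
$$\frac{16}l\int_0^{1/\sqrt3}(1+s^2)^{3/2}ds\equiv\frac3l\log3 .\qquad∎$$

## 6. Proof of Proposition C

Dimension at most $1$ is trivial, as is the zero ideal. Let $R$ have dimension $2$. Take a resolution $X\to\operatorname{Spec}R$ with $I\mathcal O_X=\mathcal O_X(L)$ invertible. Let $E$ be the effective exceptional $\mathbb Q$-divisor for which $L+E$ is numerically trivial.

For sufficiently divisible $n$, the negativity lemma gives $(I^n)^{\rm sat}=H^0(n(L+E))$. Also $H^0(nL)=\overline{I^n}$. The quotient $\overline{I^n}/I^n$ has length $O(n)$, because these quotients form a finite module over the Rees algebra that is killed by a power of $\mathfrak m$.

Nef line bundles on $X$ have $H^1$ of bounded length. Riemann–Roch on $nE$ therefore gives
$$\lambda\big((I^n)^{\rm sat}/I^n\big)=-n^2E^2/2+O(n).$$
So $\varepsilon(I)=-E^2$ is rational.

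Now let $B$ be graded of dimension $3$. Resolve $\operatorname{Proj}B$ so that $\mathcal J$ becomes $\mathcal O(-E)$, and let $H$ be the pulled-back hyperplane class. The limit in (15) is $3\int_0^c\operatorname{vol}(tH-E)\,dt$; compare [DRT].

Since $H$ is nef, the negative part of the Zariski decomposition of $tH-E$ decreases as $t$ increases from the pseudoeffective threshold. Its support therefore changes only finitely often. On an interval of constant support, the volume is a polynomial in $t$ over $\mathbb Q$, and below the threshold it is zero. By continuity, each point where the polynomial changes is a root of a nonzero rational polynomial. Hence the integral is algebraic. ∎
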